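# Locally symmetric Finsler spaces are Berwald: a proof by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Troyanov proved the conjecture of Deng and Hou that every locally symmetric $C^2$ Finsler metric is Berwald. We derive this from three sign rules for the first derivative of the norm along parallel vector fields. The proof uses no Finsler geodesics, no strong convexity and no approximation. We also prove that the connection is analytic, and extend the theorem to norms that need not be differentiable.

## 1. The theorem and its history

A *Finsler metric* on a smooth $n$-manifold $M$ is a continuous function $F:TM\to[0,\infty)$ whose restriction $F_x$ to each tangent space is convex, positively homogeneous of degree one, and positive away from $0$. It is *of class $C^k$* if it is $C^k$ off the zero section. Strong convexity is not assumed.

An *isometry* is a $C^1$ diffeomorphism $\varphi$ between open sets with $F\circ d\varphi=F$. A *reflection at $x$* is an isometry $s$, defined near $x$, with $s(x)=x$ and $ds_x=-\mathrm{id}$. The metric is *locally symmetric* if there is a reflection at every point. Nothing is assumed about the size of its domain or its dependence on the point.

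The metric is *Berwald* if there is a torsion-free linear connection whose parallel transport preserves $F$.

**Theorem 1** (Matveev–Troyanov [MT12, Theorem 9.2]). *Let $F$ be a locally symmetric Finsler metric of class $C^2$. Let $g$ be its Binet–Legendre metric, defined in §2, and let $\nabla$ be the Levi-Civita connection of $g$.*

**(A)** *Parallel transport for $\nabla$ along every $C^1$ curve preserves $F$. Thus $F$ is Berwald.*

**(B)** *The normal coordinates of $g$ form a real-analytic atlas, $C^3$-compatible with the given one, in which $g$ and $\nabla$ are real analytic.*

Together these give the conclusion "$F$ is $C^\infty$-Berwald" of [MT12], and the analyticity stated in a footnote there. When $F$ is only $C^2$, smoothness of the connection has to be understood in a suitable atlas, as in (B); see Remark 6.

The paper [MT12] contains several independent applications of the Binet–Legendre metric. We take this one, its solution of the Deng–Hou conjecture, as its main theorem, and do not treat the others.

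### Previous proofs

Deng and Hou [DH] proved the globally symmetric case and conjectured the local one.

The proof in [MT12] first assumes strong convexity and has five steps.

1. The reflections are continued analytically as isometries of $g$.
2. A continuation argument with products of three reflections shows that these extensions reverse $F$-geodesics.
3. Repeated bisection shows that $F$ and $g$ have the same geodesics.
4. A criterion from [CS] converts this into the Berwald property.
5. Strong convexity is removed by applying the result to $\sqrt{F^2+\alpha g}$ and letting $\alpha\to0$.

The simplest earlier proof I know is that of Deng and Matveev [DM, §2], written for $C^3$ metrics under a weaker symmetry hypothesis. It replaces steps 1–3 by a midpoint argument showing that the geodesic spray coefficients of $F$ vanish at the centre of $g$-normal coordinates. It still needs $F$-geodesics, the spray criterion for Berwald metrics, and step 5. Recently Ge and Zhou [GZ] proved a complex analogue for smooth strongly pseudoconvex metrics, using the symmetries to determine the Chern–Finsler connection.

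### What is new

We keep the auxiliary metric of [MT12], but check the definition of a Berwald metric directly. Cartan proved $\nabla R=0$ on a Riemannian symmetric space by observing that a reflection both preserves $\nabla R$ and changes its sign. We apply his argument to the nonlinear function $F$ in place of the tensor $R$. This replaces all five steps by the few lines of §3.

Part (B), for which [MT12] cites the theory of symmetric spaces, is proved in §4. It is not needed for (A). In §5 we remove the differentiability assumption on $F$. Our proofs use no result of [MT12] and no theorem of Finsler geometry.

## 2. The auxiliary metric

The following construction is due to Centore [Ce] and Matveev–Troyanov [MT12]. Let $\mu_x$ be the uniform probability measure on the unit ball $\{F_x\le1\}\subset T_xM$. Then

$$g_x^*(\theta,\theta)=(n+2)\int\theta(\xi)^2\,d\mu_x(\xi)$$

is a positive definite quadratic form on $T_x^*M$. Its dual $g$ is the *Binet–Legendre metric*.

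A linear isomorphism carrying one unit ball onto another also carries one uniform measure to the other. Hence **every isometry of $F$ is an isometry of $g$**.

In a chart, integration in polar coordinates gives, as in [MT16],

$$g^{ij}(x)=n\,\frac{\int_{S^{n-1}}u^iu^j\,F(x,u)^{-n-2}\,du}{\int_{S^{n-1}}F(x,u)^{-n}\,du}.$$

Hence **$g$ is $C^k$ whenever $F$ is**.

For a $C^2$ Riemannian metric, the Christoffel symbols and the geodesic flow are $C^1$ and the curvature tensor $R$ is continuous. The elementary theory of geodesics and Jacobi fields therefore applies. We also use the classical fact that isometries preserve $\nabla$ and $R$ (see [CH]). Since our isometries are only assumed $C^1$, we recall why.

**Lemma 2.** *A $C^1$ isometry $\varphi$ between $C^2$ Riemannian metrics is $C^3$, and so preserves the Levi-Civita connection and the curvature. If both metrics are analytic, so is $\varphi$.*

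*Proof.* Geodesics are the locally shortest curves of constant speed, so $\varphi$ preserves them. Thus, for small $v$,

$$d\varphi_x(v)=\exp_{\varphi(x)}^{-1}\bigl(\varphi(\exp_xv)\bigr).$$

The right side is $C^1$ in $(x,v)$, so $\varphi$ is $C^2$. The transformation law

$$\partial_i\partial_j\varphi^k=\Gamma_{ij}^l\,\partial_l\varphi^k-(\widetilde\Gamma_{lm}^k\circ\varphi)\,\partial_i\varphi^l\,\partial_j\varphi^m$$

then shows that $\varphi$ is $C^3$. Near a fixed $x$ we have $\varphi=\exp_{\varphi(x)}\circ\, d\varphi_x\circ\exp_x^{-1}$, which is analytic if the metrics are. ∎

## 3. Proof of the Berwald property (A)

Let $v,\xi\in T_xM$ with $\xi\ne0$. Take a $C^1$ curve with initial velocity $v$, and let $\xi(t)$ be the parallel field along it with $\xi(0)=\xi$. Put

$$D(v,\xi)=\frac{d}{dt}\Big|_{t=0}F(\xi(t))=v^i\left(\frac{\partial F}{\partial x^i}-\Gamma_{ij}^k\,\xi^j\,\frac{\partial F}{\partial\xi^k}\right).$$

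The last expression shows that $D$ does not depend on the choice of curve. It obeys three sign rules.

1. $D(-v,-\xi)=D(v,\xi)$. Indeed, the reflection at $x$ preserves $F$ and $g$. It therefore sends $\xi(t)$ to a parallel field with the same values of $F$. This field starts at $-\xi$, along a curve with initial velocity $-v$.
2. $D(v,-\xi)=D(v,\xi)$. Indeed, $-\xi(t)$ is parallel, and $F$ is even on every tangent space because every point has a reflection.
3. $D(-v,\xi)=-D(v,\xi)$, because $D$ is linear in $v$.

Applying them in turn gives

$$D(v,\xi)=D(-v,-\xi)=D(-v,\xi)=-D(v,\xi).$$

So $D=0$, and $F$ is constant along every parallel field. ∎

## 4. Proof of analyticity (B)

We would like to apply the same argument to $R$, but $R$ is only known to be continuous. The following version needs no derivatives.

**Lemma 3.** *Let $g$ be a $C^2$ Riemannian metric with a reflection $s_x$ at each point $x$. Let $\Phi$ be a continuous real function on $TM\oplus\dots\oplus TM$ that is invariant under each $s_x$ on its domain. If $\xi_1,\dots,\xi_m$ are parallel along a geodesic $\gamma$, then*

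$$h(t)=\Phi(\xi_1(t),\dots,\xi_m(t))$$

*is constant.*

*Proof.* Invariance under $s_x$ at $x$ itself says that $\Phi$ is unchanged when all its arguments change sign.

Fix an interior parameter $t$ and let $s=s_{\gamma(t)}$. Uniqueness of geodesics and of parallel fields gives, for small $u$,

$$s(\gamma(t+u))=\gamma(t-u),\qquad ds\bigl(\xi_i(t+u)\bigr)=-\xi_i(t-u).$$

Therefore

$$h(t+u)=h(t-u)\quad\text{for all sufficiently small }u.\tag{1}$$

A continuous function satisfying (1) at every interior $t$ is constant. This is classical (see [Th]), and here is the argument. Otherwise, after replacing $h$ by $-h$ if necessary, there are $a<b$ and $c$ with $h(a)<c<h(b)$. Let

$$t=\sup\{\tau\in[a,b]:h(\tau)<c\}.$$

By continuity, $a<t<b$ and $h\ge c$ on $[t,b]$. By (1), $h\ge c$ on a whole neighbourhood of $t$. This contradicts the definition of $t$. ∎

Apply Lemma 3 to $\Phi=g(R(\xi_1,\xi_2)\xi_3,\xi_4)$. It shows that $R$ has constant components in a parallel frame along any geodesic. The Jacobi equation thus has constant coefficients, and we solve it as Cartan did (compare [He, Ch. IV]).

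Fix $p\in M$ and $v,w\in T_pM$ with $v$ small, and put $K_vw=R_p(w,v)v$. In a parallel frame along $t\mapsto\exp_p(tv)$, the Jacobi field $J(t)=(d\exp_p)_{tv}(tw)$ satisfies

$$J''+K_vJ=0,\qquad J(0)=0,\qquad J'(0)=w.$$

Let $P_v$ denote parallel transport along this geodesic from $t=0$ to $t=1$. Evaluating the solution at $t=1$ gives

$$(d\exp_p)_v=P_v\,S(v),\qquad S(v)=\sum_{k\ge0}\frac{(-K_v)^k}{(2k+1)!}.\tag{2}$$

Since $K_v$ is a quadratic polynomial in $v$, the function $S$ is entire. Since $P_v$ preserves $g$,

$$(\exp_p^*g)_v(w,w)=g_p\bigl(S(v)w,S(v)w\bigr).$$

So $g$, and hence $\nabla$, is analytic in every normal chart.

Each normal chart is a $C^1$ isometry from $g$ to an analytic metric, and each transition map is a $C^1$ isometry between analytic metrics. By Lemma 2, the charts are $C^3$ diffeomorphisms and the transition maps are analytic. This completes the proof of Theorem 1. ∎

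## 5. Complements

The method also covers norms with corners, such as $|\xi_1|+|\xi_2|$ on a product of two Riemannian symmetric spaces. The earlier proofs do not reach these, because $\sqrt{F^2+\alpha g}$ still has corners.

**Theorem 4.** *Let $F$ be a continuous locally symmetric Finsler metric whose Binet–Legendre metric is $C^2$. Then (A) and (B) hold. Moreover, in normal coordinates centred at any point $p$,*

$$F(v,w)=F_p\bigl(S(v)w\bigr).\tag{3}$$

*In particular, the geodesic symmetry $v\mapsto-v$ is an isometry of $F$ on every normal ball of $g$ centred at $p$.*

*Proof.* The proof of (B) used only $g$ and the reflections, so it still applies. Lemma 3 with $\Phi=F$ shows that $P_v$ preserves $F$, and then (2) gives (3). The last assertion follows because $S$ and $F_p$ are even.

For (A), let $\xi(t)$ be parallel along a $C^1$ curve $c(t)$, and use normal coordinates centred at $p=c(0)$. The Christoffel symbols vanish at $p$, so $\xi(t)=\xi(0)+o(t)$. Also $S(c(t))=\mathrm{id}+O(t^2)$. The norm $F_p$ is Lipschitz, so (3) gives

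$$F(c(t),\xi(t))=F_p(\xi(0))+o(t).$$

The same argument applies at every parameter value. Thus $F(c(t),\xi(t))$ has derivative zero everywhere and is constant. ∎

**Remark 5.** To prove $D(v,\xi)=0$, §3 needs only that $F$ is even and that some local isometry fixes $x$ and reverses the two vectors $v$ and $\xi$. It therefore also shows that the locally $2$-fold symmetric metrics of [DM] are Berwald, with $C^2$ regularity in place of $C^3$. These are the metrics for which every tangent $2$-plane is mapped by $-\mathrm{id}$ under some local isometry fixing its base point.

**Remark 6.** If $F$ is $C^\infty$, then $\nabla$ is $C^\infty$ in the given atlas, by §2. For $C^2$ metrics the change of atlas in (B) cannot be avoided. The metric $F=(1+|x|^3)\,|dx|$ on $\mathbb R$ is $C^2$. It is isometric to the Euclidean line, hence locally symmetric. The only connection preserving it has Christoffel symbol $3x|x|/(1+|x|^3)$, which is not $C^2$ in the coordinate $x$.

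## References

[CH] E. Calabi and P. Hartman, *On the smoothness of isometries*, Duke Math. J. 37 (1970), 741–750.

[Ce] P. Centore, *Volume forms in Finsler spaces*, Houston J. Math. 25 (1999), 625–640.

[CS] S.-S. Chern and Z. Shen, *Riemann–Finsler Geometry*, World Scientific, 2005.

[DH] S. Deng and Z. Hou, *On symmetric Finsler spaces*, Israel J. Math. 162 (2007), 197–219.

[DM] S. Deng and V. S. Matveev, *Locally 2-fold symmetric manifolds are locally symmetric*, arXiv:1607.05644.

[GZ] X. Ge and X. Zhou, *On strongly pseudoconvex Kähler–Berwald manifolds*, arXiv:2611.21573.

[He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[MT12] V. S. Matveev and M. Troyanov, *The Binet–Legendre metric in Finsler geometry*, Geom. Topol. 16 (2012), 2135–2170; arXiv:1104.1647.

[MT16] V. S. Matveev and M. Troyanov, *The Myers–Steenrod theorem for Finsler manifolds of low regularity*, arXiv:1605.03850.

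[Th] B. S. Thomson, *Symmetric Properties of Real Functions*, Marcel Dekker, 1994.
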